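\documentclass[pra,amsmath,amssymb,aps]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\E{\mathbb{E}}
\def\h{\mathfrak{h}}

\begin{document}

\title{Mixture of multiple copies of maximally entangled states can be nearly reversible without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Chen proved that the uniform mixture of $k$ copies of the generalized Bell states has equal entanglement cost and distillable entanglement. We treat an unknown maximally entangled state in $d\times d$ drawn from a smooth $m$-parameter family with no symmetry. If the commutator form on the tangent spaces of the family is nondegenerate, both quantities equal
\[
k\log d-\tfrac m4\log k+O(\log\log k).
\]
The distillation protocol has $O(\log k)$ rounds and loses half as much as hashing. For curved families nondegeneracy is also necessary: without it the two quantities differ by order $\log k$. In particular, a small generic family with $3m\le d^2$ is nearly reversible if and only if $m$ is even.
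\end{abstract}

\maketitle

The distillable entanglement $E_D$ and the entanglement cost $E_C$ of a mixed state \cite{BDSW,HHT} usually differ \cite{VDC,VWW}, and both are known only in special cases. One such case is the mixture of $k$ copies of an unknown maximally entangled state (MES). Following work on Bell states \cite{CY}, Yang and Chen \cite{YC} took the unknown state to be uniform over the $d^2$ generalized Bell states. They showed that the mixture is quasi-pure: reversible local operations and classical communication (LOCC) turn it into pure states with separable, locally readable tags. Their construction gives
\be\label{yc}
E_C=E_D=k\log d-\log d-\log\gcd(k,d).
\ee
The argument depends on a group structure, and Schur's lemma gives reversibility for the uniform distribution on any compact group \cite{Eisert,BRS}. Recent papers classify exactly reversible states of small local dimension, rank or kernel, and show that exact reversibility is exceptional \cite{Dong,Zong}. They do not give the rates of such mixtures when symmetry is absent. There the general tools are hashing \cite{BDSW,DW} and half the mutual information \cite{CW}, whose estimates of the lost entanglement differ by a factor of two. In this paper we close that gap for nondegenerate smooth families, determine the cost for curved families, and decide which curved families are nearly reversible.

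Write $|\phi_U\rangle=(U\otimes I)|\phi\rangle$ with $|\phi\rangle=d^{-1/2}\sum_j|jj\rangle$. Let $M$ be a compact smooth submanifold of $PU(d)$ of dimension $m\ge1$, possibly with boundary. Let $\mu$ be a probability measure on $M$ with Lipschitz density. The states under study are
\be
\rho^{(k)}=\int_M(|\phi_U\rangle\langle\phi_U|)^{\otimes k}\,d\mu(U).
\ee
With a record of $U$, Alice and Bob would hold $k\log d$ ebits. The losses caused by its absence are
\[
\Delta_C=k\log d-E_C(\rho^{(k)})\ \le\ \Delta_D=k\log d-E_D(\rho^{(k)}).
\]

Two properties of $M$ decide the answer. In local coordinates $x\mapsto U_x\in SU(d)$, put $X_v(x)=-i(\partial_vU_x)U_x^\dagger$ for $v\in\mathbb R^m$. These traceless Hermitian matrices form an $m$-dimensional space $T_x$. For Hermitian $\xi$ the \emph{commutator form} is
\be
\omega_\xi(u,v)=\tr\big(\xi\, i[X_u(x),X_v(x)]\big).
\ee
Let $2r$ be its largest rank over $\xi$. We assume that $r$ is the same at all points of $M$. We call $M$ \emph{curved} if $\partial_uX_v(x)\notin T_x$ for all $x$ and all nonzero $u,v$. Neither notion depends on the coordinates.

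\medskip
{\bf Main Result}: Fix $M$ and $\mu$, and let $k\to\infty$.

(a) $\Delta_C\ge\frac m4\log k-O(1)$. If $M$ is curved, then $\Delta_C=\frac m4\log k+O(1)$.

(b) $\Delta_D\le\frac{m-r}2\log k+O(\log\log k)$.

(c) $\Delta_D\ge\frac{2m-r}6\log k-O(\log\log k)$.

\noindent Hence, if $2r=m$, both $E_C$ and $E_D$ equal $k\log d-\frac m4\log k+O(\log\log k)$. If $M$ is curved, then up to $O(\log\log k)$,
\be\label{gap}
\frac{m-2r}{12}\log k\le E_C-E_D\le\frac{m-2r}4\log k .
\ee
\medskip

Part (b) is the counterpart of Eq.~(\ref{yc}). The loss there is half the logarithm of the number $d^2$ of states, plus half the logarithm of the size $\gcd(k,d)^2$ of the kernel of their commutation form. Here $k$ copies resolve about $k^{m/2}$ states, of which $k^{(m-2r)/2}$ lie along the kernel. In Ref.~\cite{YC} the kernel is a subgroup and causes no irreversibility. Equation~(\ref{gap}) shows that on a curved family it does.

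\medskip
We begin with notation and three lemmas. Logarithms are to base two, $R=\sqrt k$, $\ell=\log k$, and $k$ is large. The constants $C,c>0$ depend only on $M$ and $\mu$. We fix finitely many charts, each a closed ball or half-ball, whose relative interiors cover $M$. The map $U_x$ extends smoothly beyond each chart. The Hilbert--Schmidt norm of a small matrix is $|\cdot|$. Since $M$ is embedded, $V=U_xU_{x'}^\dagger$ satisfies
\be\label{dist}
1-|\langle\phi_{U_{x'}}|\phi_{U_x}\rangle|^2=d^{-1}\big|V-d^{-1}(\tr V)I\big|^2\asymp\operatorname{dist}(x,x')^2 .
\ee

For an operator $F$ on $(\mathbb C^d)^{\otimes k}$ put $|F\rangle=(F\otimes I)|\phi\rangle^{\otimes k}$. Its squared norm is $\|F\|^2=\tau(F^\dagger F)$, where $\tau$ is the normalized trace, and we write $\hat F=F/\|F\|$. Alice multiplies $F$ from the left. Bob, using transposes, multiplies it from the right.

Split the copies into blocks of sizes $k_1=\lfloor k/2\rfloor$ and $k_2=k-k_1$, and put $\pi(V_1,V_2)=V_1^{\otimes k_1}\otimes V_2^{\otimes k_2}$. Let $\h$ be the space of pairs of traceless Hermitian matrices, with inner product $\langle a,b\rangle=\tr a_1b_1+\tr a_2b_2$ and orthonormal basis $e_1,\dots,e_N$. A single matrix stands for the pair with equal entries. The collective observable $J(a)$, $a\in\h$, is defined by $\pi(e^{ita})=e^{itJ(a)}$. It obeys $\|J(a)\|\le R|a|$ and $\pi(V)J(a)\pi(V)^\dagger=J(VaV^\dagger)$.

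A \emph{bump} of radius $\delta$ on $\mathbb R^n$ is $g(p)=\delta^{-n/2}g_0(p/\delta)$, where $g_0$ is a fixed smooth, real, even function supported in the unit ball with $\int g_0^2=1$. A \emph{window} is a prior $g(x-x_0)^2dx$ inside a chart. Apart from a remainder of weight $O(\delta)$, $\mu$ is a mixture of windows of radius $\delta$. To see this, take a partition of unity, extend the density $w$ of each piece by zero, and give the window at $x_0$ the weight $\inf_{|x-x_0|\le\delta}w(x)$.

The entanglement of formation $E_F\ge E_C$ and the relative entropy of entanglement $E_R\ge E_D$ \cite{VP,Rains} are convex and at most $k\log d$. So a loss of order $\ell$ in either quantity, proved for all windows, holds for $\mu$ up to $O(\delta\ell)$.

\medskip
{\bf Lemma 1} (wave packets). Let $V_p\in SU(d)^2$ depend smoothly on $p\in\mathbb R^n$, and put $Z_j(p)=-i(\partial_jV_p)V_p^\dagger$. For smooth, real, compactly supported $g$ with $\int g^2=1$, define
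\[
F_y=(2\pi)^{-n/2}\int g(p)\,e^{-ip\cdot y}\,\pi(V_p)\,dp .
\]
Then
\be\label{res}
\int|F_y\rangle\langle F_y|\,dy=\int g^2\,|\pi(V_p)\rangle\langle\pi(V_p)|\,dp,\qquad \int F_yF_y^\dagger\,dy=I,
\ee
and for every operator $Q$,
\be\label{var}
\int\|Q\,(J(Z_j(0))-y_j)F_y\|^2dy\le2\|Q\|^2\!\int(\partial_jg)^2+2\int g^2\,\|Q\,J(Z_j(p)-Z_j(0))\|^2dp .
\ee
If $|\tau(\pi(V_p^\dagger V_q))|\le e^{-ck|p-q|^2}$ on the support of $g$, the probability density $\|F_y\|^2$ is at most $CR^{-n}$.

\emph{Proof.} Equation~(\ref{res}) is Plancherel's theorem. Integration by parts shows that $(J(Z_j(0))-y_j)F_y$ is the Fourier transform of $[\,i\partial_jg-g\,J(Z_j(p)-Z_j(0))\,]\pi(V_p)$, which gives Eq.~(\ref{var}). Finally, $\|F_y\|^2\le\iint|g(p)g(q)|e^{-ck|p-q|^2}\le CR^{-n}$. $\square$

\medskip
Take $V_p=e^{ip}$, $p\in\h$, and a bump of radius $1/s$ with $\sqrt R\le s\le R$. We denote the resulting Hermitian operators by $K_\xi$, $\xi\in\h$, and give $\xi$ the density $\|K_\xi\|^2$. With $\epsilon(\xi)^2=\sum_j\|(J(e_j)-\xi_j)\hat K_\xi\|^2$, Lemma 1 gives
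\be\label{K}
\|(J(a)-\langle\xi,a\rangle)\hat K_\xi\|\le|a|\,\epsilon(\xi),\quad
\E\,\epsilon^2\le Cs^2,\quad \E|\xi|^2\le CR^2,\quad\|K_\xi\|^2\le CR^{-N}.
\ee
Thus $\xi$ assigns approximate values to all the $J(a)$ at once. Since $[J(a),\pi(e^{ip})]=J(a-e^{ip}ae^{-ip})\pi(e^{ip})$, Plancherel's theorem also gives
\be\label{comm}
\sum_j\int\|[J(e_j),K_\xi]\|^2d\xi\le CR^2/s^2 .
\ee

{\bf Lemma 2} (entropies). (i) $S(\rho^{(k)})=m\log R+O(1)$. For a window of radius $\delta$ the entropy is at least $m\log(R\delta)-O(1)$.

(ii) Fix operators $A,B$. Suppose a state is a mixture of vectors $|A\pi(U)B\rangle$ and has weight $1-\varepsilon$ in the span of at most $n$ vectors of this form. Then its entropy is at most $\log n+1+C\varepsilon\ell$.

\emph{Proof.} (i) The lower bounds follow from $S\ge-\log\tr\rho^2$ and Eq.~(\ref{dist}). For the upper bound, cut $M$ into $O(R^m)$ cells of diameter $1/R$. The mixture over one cell is a state of $k$ bosons in $d^2$ modes. By Eq.~(\ref{dist}), on average only $O(1)$ of them lie outside one fixed mode, so its entropy is $O(1)$.

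(ii) All the vectors lie in a space of dimension at most $(k+1)^{d^2}$. Pinch by the projector onto the smaller span. $\square$

\medskip
Part (i) is the familiar $\frac m2\log k$ law for parametric families \cite{CB,YBCH}. It shows that hashing loses $\frac m2\log k$, while half the mutual information gives only $\Delta_D\ge\frac m4\log k-O(1)$. The next lemma is a variant of the known bound on $E_R$ by the quantum deficit \cite{Deficit}.

\medskip
{\bf Lemma 3}. Let Alice's system have dimension $D$. Let her apply to $\rho$ an instrument with one Kraus operator per outcome, leaving states $\rho_y$. Then $E_R(\rho)\le\log D-S(\rho)+\E\,S(\rho_y)$.

\emph{Proof.} Follow the instrument by a basis measurement. This gives rank-one effects $M_z$ and conditional states $\beta_z$ for Bob. The entropies $S(\rho_y)$ and $S(\beta_z)$ are those of the conditional states of a purifying system, so $\E S(\beta_z)\le\E S(\rho_y)$ by concavity. The state $\sigma=D^{-1}\int M_z\otimes\beta_z\,dz$ is separable. The operator Jensen inequality gives $\log(D\sigma)\ge\int M_z\otimes\log\beta_z\,dz$, with singular $\beta_z$ treated as limits. Therefore $-\tr\rho\log\sigma\le\log D+\E S(\beta_z)$. $\square$

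\medskip
{\bf Proof of (a)}: Take a window of radius $R^{-1/2}$ and apply Lemma 1 with $V_p=U_{x_0+p}$. By Eq.~(\ref{res}), the $|F_y\rangle$ form a pure-state decomposition of the window state. Alice's marginal is maximally mixed, so their average entanglement is $k\log d-\chi$, where $\chi$ is the Holevo information of her conditional states.

Let her measure the effects $F_{y'}F_{y'}^\dagger$. The joint density of $(y,y')$ is $\|F_{y'}^\dagger F_y\|^2$. With $J_j=J(X_j(x_0))$,
\[
(y_j-y'_j)F_{y'}^\dagger F_y=[(J_j-y_j')F_{y'}]^\dagger F_y-F_{y'}^\dagger(J_j-y_j)F_y .
\]
Equations (\ref{res}) and (\ref{var}) now give $\E|y-y'|^2\le CR$. The differential entropy $h(y|y')$ is therefore at most $\frac m2\log R+O(1)$. The density bound gives $h(y)\ge m\log R-O(1)$. Hence $\chi\ge I(y;y')\ge\frac m2\log R-O(1)$, which is the first claim.

Now let $M$ be curved. We adapt the $L^4$ argument of Fefferman and Zygmund for Fourier restriction \cite{FZ}. Cut $M$ into $N_0$ pieces of small fixed diameter, each inside a chart. Take four points $x$, $x+u$, $x+v$, $x+u+v+h$ in one piece. The matrix $U_{x+u}U_x^\dagger U_{x+v}U_{x+u+v}^\dagger$ equals $I$ whenever $u=0$ or $v=0$. Taylor expansion therefore gives
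\[
V:=U_{x+u}U_x^\dagger U_{x+v}U_{x+u+v+h}^\dagger=I-i\big(\partial_vX_u(x)+X_h(x)\big)+o(|u||v|+|h|)
\]
as the diameter tends to zero. By curvature and compactness, the term in parentheses has norm at least $c(|u||v|+|h|)$. For small pieces we obtain
\[
\kappa:=|d^{-1}\tr V|^k\le\exp\big[-cR^2(|u|^2|v|^2+|h|^2)\big].
\]
We claim that nonnegative functions on a piece satisfy
\be\label{four}
\int\kappa\,f_1(x)f_2(x+u)f_3(x+v)f_4(x+u+v+h)\,dx\,du\,dv\,dh\le CR^{-3m/2}\prod_i\|f_i\|_{L^2}.
\ee
Where $|u|\ge R^{-1/2}$, we have $\kappa\le e^{-c(R|v|^2+R^2|h|^2)}$. For fixed $v,h$, integrate over $x$ and $x+u$ by Cauchy--Schwarz, and then integrate the Gaussian. Where $|u|<R^{-1/2}$, use $\kappa\le e^{-cR^2|h|^2}$, fix $u,h$, and integrate over $x$ and $x+v$ in the same way. Each region contributes $CR^{-m/2}R^{-m}$, which proves Eq.~(\ref{four}).

Applying Eq.~(\ref{four}) to one factor at a time extends it to a product of $n$ pieces, with constant $(CR^{-3m/2})^n$. For $f\in L^2(\mu^{\otimes n})$ put $F=\int f\,\bigotimes_{i=1}^n\pi(U_{x_i})\,d\mu^{\otimes n}$. The triangle inequality for the Schatten 4-norm, over the $N_0^n$ products of pieces, gives
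\be\label{L4}
\tau\big((FF^\dagger)^2\big)\le(CN_0^2R^{-3m/2})^n\,\|f\|_{L^2}^4 .
\ee

The linear map $\mathcal T:f\mapsto|F\rangle$ satisfies $\mathcal T\mathcal T^\dagger=(\rho^{(k)})^{\otimes n}$. Put $S=S(\rho^{(k)})$. The eigenvectors with eigenvalue at least $2^{-n(S+1)}$ span a subspace whose weight tends to one. Each unit vector in it is $\mathcal Tf$ with $\|f\|_{L^2}^2\le2^{n(S+1)}$. By Eq.~(\ref{L4}) and Lemma 2(i), its marginal has purity at most $d^{-kn}(CR^{m/2})^n$. Its entanglement is thus at least $n(k\log d-\frac m2\log R-O(1))$. Since $E_C$ is the regularization of $E_F$ \cite{HHT} and $E_F$ is asymptotically continuous \cite{Nielsen}, the second claim follows. $\square$

\medskip
{\bf Proof of (b)}: The parties measure collective observables tangent to $M$ at their current estimate of $x$. Through the commutators, the differences of their outcomes reveal the error of that estimate. As the estimate converges, later rounds only refine the same few quantities, so entanglement is paid for them once. Throughout this proof $K_\xi$ is taken with $s=\sqrt R$.

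\emph{Typical $\xi$.} For a set $\Sigma$ of $m-2r$ of the $e_j$, let $W_\Sigma(x)$ be the list $X_1(x),\dots,X_m(x)$ followed by $\Sigma$. It has $2m-2r$ entries. Define the linear maps
\[
\Omega_\Sigma(x,\xi):v\mapsto\big(\langle\xi,i[X_v(x),a]\rangle\big)_{a\in W_\Sigma(x)},\qquad
\ad_\xi:Z\mapsto([Z,\xi_1],[Z,\xi_2]),
\]
the second on traceless complex matrices. Only scalars commute with two generic Hermitian matrices, so $\ad_\xi$ is generically injective. This is the reason for using two blocks. The rows belonging to all the $e_j$ then have rank $m$. The first $m$ rows of $\Omega_\Sigma$ represent $\omega_{\xi_1+\xi_2}$ and generically have rank $2r$. So some $\Sigma$ makes $\Omega_\Sigma$ injective, and
\[
\mathcal P_x(\xi)=\det(\ad_\xi^\dagger\ad_\xi)\sum_\Sigma\det(\Omega_\Sigma^T\Omega_\Sigma)
\]
is a nonzero homogeneous polynomial. By compactness, its maximum on the unit ball is at least $c$ for all $x$.

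For a real polynomial $\mathcal P$ on a ball, the set $\{|\mathcal P|\le t\max|\mathcal P|\}$ has relative volume at most $Ct^{1/\deg\mathcal P}$ \cite{BG}. By Eq.~(\ref{K}), $\xi/R$ has bounded density and lies in the ball of radius $\ell$ with probability $1-O(\ell^{-2})$. Put $\lambda=\lceil\ell\rceil^q$ with a sufficiently large constant integer $q\ge3$. For each $x$, the following then hold with probability $1-O(\ell^{-2})$, in every chart containing $x$:
\be\label{G}
|\xi|\le\lambda R,\qquad\epsilon(\xi)\le\lambda\sqrt R,\qquad
s_{\min}(\ad_\xi)\ge R/\lambda,\qquad\max_\Sigma s_{\min}(\Omega_\Sigma(x,\xi))\ge R/\lambda .
\ee
Here $s_{\min}$ is the least singular value.

\emph{The protocol.} To measure $a$ at resolution $\sigma$, a party cuts the real line into intervals of length $\sigma$. It applies the corresponding spectral projectors of $J(a)$ and announces the midpoint. Each time, the intervals are shifted by a fresh public multiple of $\sigma/\lambda$, uniform modulo $\sigma$. Random interval boundaries were used for gentle tomography in Ref.~\cite{BHL}.

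In round $0$, both parties measure every $e_j$ at resolution $\sigma_0=R\lambda^{-5}$ and obtain $\xi_A,\xi_B\in\h$. They choose $\hat x_1\in M$ minimizing $|\xi_B-U_{\hat x_1}^\dagger\xi_AU_{\hat x_1}|$. They fix a chart containing the $\lambda^{-2}$-neighborhood of $\hat x_1$ in $M$, and a set $\Sigma$ maximizing $s_{\min}(\Omega_\Sigma(\hat x_1,\xi_A))$.

Put $\delta_t=2^{1-t}\lambda^{-3}$ and $\sigma_t=R\delta_t\lambda^{-2}$. Let $L$ be the last index with $\delta_L\ge\lambda^5R^{-1/2}$. In round $t=1,\dots,L$, for each $a\in W_\Sigma(\hat x_t)$, Alice measures $a$ and Bob measures $U_{\hat x_t}^\dagger aU_{\hat x_t}$, both at resolution $\sigma_t$. Let $\gamma$ be the vector of Bob's outcomes minus Alice's. Let $v$ be a least-squares solution of $\Omega_\Sigma(\hat x_t,\xi_A)v=\gamma$. The new estimate $\hat x_{t+1}$ is the point of the chart nearest to $\hat x_t+v$.

There are $O(\ell)$ measurements with $O(k)$ outcomes each. So the transcript $y$ takes $2^{O(\ell^2)}$ values.

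\emph{The classical run.} Given the true $x$ and a vector $\xi$, define a transcript $y(\xi)$ as follows. Alice's measurement of $a$ returns the interval containing $\langle\xi,a\rangle$. Bob's measurement of $b$ returns the interval containing $\langle\xi,U_xbU_x^\dagger\rangle$. Call $\xi$ \emph{good} if Eq.~(\ref{G}) holds and each of these numbers is at least $\sigma/\lambda$ from the ends of its interval. A fresh shift violates the last condition with probability $O(1/\lambda)$. We can therefore fix all shifts so that the probability $\beta(x)$ of a bad $\xi$ satisfies $\int\beta\,d\mu=O(\ell^{-2})$.

For good $\xi$ we have $|\hat x_t-x|\le\delta_t$ for all $t\le L$. Indeed, $\xi_A$ and $\xi_B$ are within $C\sigma_0$ of $\xi$ and $U_x^\dagger\xi U_x$. Hence $|[U_xU_{\hat x_1}^\dagger,\xi]|\le C\sigma_0$, and Eqs.~(\ref{dist}) and (\ref{G}) give $|\hat x_1-x|\le C\lambda^{-4}\le\delta_1$. Suppose the claim holds up to $t$. For every set $\Sigma'$ and every $t'\le t$, the matrices $\Omega_{\Sigma'}(\hat x_{t'},\xi_A)$ and $\Omega_{\Sigma'}(x,\xi)$ differ by $O(R\lambda^{-2})$. So the matrix used in round $t$ has $s_{\min}\ge R/2\lambda$. Expanding $U_xU_{\hat x_t}^\dagger=I+iX_{x-\hat x_t}(\hat x_t)+O(\delta_t^2)$ gives
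\[
\gamma=\Omega_\Sigma(\hat x_t,\xi_A)(x-\hat x_t)+O(\sigma_t+\sigma_0\delta_t+\lambda R\delta_t^2).
\]
The error term is $O(R\delta_t\lambda^{-2})$. Since the chart is convex, $|\hat x_{t+1}-x|\le C\delta_t/\lambda\le\delta_{t+1}$.

Next we count the transcripts of good $\xi$ for fixed $x$. Suppose that good $\xi,\xi'$ lead to the same chart and the same $\Sigma$, and that
\[
|\xi-\xi'|\le R\lambda^{-7},\qquad|\langle\xi-\xi',a\rangle|\le R\delta_L\lambda^{-7}\quad\text{for all }a\in W_\Sigma(x).
\]
In round $0$ their values differ by less than $\sigma_0/\lambda$. In round $t$, both $a$ and $U_xbU_x^\dagger$ are within $C\delta_t$ of an entry of $W_\Sigma(x)$. So the values differ by at most $CR\delta_t\lambda^{-7}<\sigma_t/\lambda$. By induction, $y(\xi)=y(\xi')$. The number of transcripts of good $\xi$ is therefore at most
\be\label{count}
C(C\lambda^8)^N(C\lambda^8/\delta_L)^{2m-2r}\le\lambda^CR^{m-r}.
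\ee

\emph{The quantum run.} For transcript $y$ the unnormalized state is $|F^x_y\rangle$, where $F_y^x=A_y\pi(U_x)B_y$ and $A_y,B_y$ are products of projectors. For every $x$, $\sum_y\|F_y^x\|^2=1$. Fix a maximal $\zeta$-separated subset of $M$ with $\zeta=R^{-1/2}\lambda^{-7}$. Let $x'$ be its point nearest to $x$, and write $U_{x'}U_x^\dagger=e^{iH}$ with $|H|\le C\zeta$. Then
\[
F_y^x\,\pi(U_x)^\dagger=A_yB'_y,\qquad F_y^{x'}\pi(U_x)^\dagger=A_y\,e^{iJ(H)}B'_y ,
\]
where $B'_y$ is a product of spectral projectors of the observables $J(U_xbU_x^\dagger)$.

Let $\xi$ be good and $y=y(\xi)$. By Eq.~(\ref{K}) and Chebyshev's inequality, each projector $P$ in $A_y$ or $B_y'$ satisfies
\[
\|P\hat K_\xi-\hat K_\xi\|\le C\epsilon(\xi)\lambda/\sigma_L\le C/\lambda .
\]
Let $\theta_y=\sum_j(x'-x)_j\,\alpha_j$, where $\alpha_j$ is Alice's outcome for $X_j(\hat x_L)$. This phase depends on $\xi$ only through $y$. Since $H=X_{x'-x}(\hat x_L)+O(\zeta\delta_L)$,
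\[
\|(e^{iJ(H)}-e^{i\theta_y})\hat K_\xi\|\le C\zeta\,(\epsilon(\xi)+\sigma_L+\lambda R\delta_L)\le C/\lambda .
\]
Errors add under products of contractions. So both $A_yB_y'\hat K_\xi$ and $e^{-i\theta_y}A_ye^{iJ(H)}B'_y\hat K_\xi$ lie within $\eta=C\ell/\lambda=O(\ell^{-2})$ of $\hat K_\xi$.

Consider three operator-valued functions of $(y,\xi)$:
\[
\Gamma=F_y^x\pi(U_x)^\dagger K_\xi,\qquad
\Gamma'=e^{-i\theta_y}F_y^{x'}\pi(U_x)^\dagger K_\xi,\qquad
\Psi=\mathbf 1[\xi\text{ good},\ y=y(\xi)]\,K_\xi .
\]
Give them the squared norm $\sum_y\int\|\cdot\|^2d\xi$. By Eq.~(\ref{res}), $\Gamma$ and $\Gamma'$ are unit vectors, and $\Psi$ has norm at most one. The inner product of $\Psi$ with either has real part at least $(1-\eta)(1-\beta)$. Each is therefore within squared distance $2(\eta+\beta)$ of $\Psi$. It follows that
\be\label{close}
\Pr\big[\,y\notin\{y(\xi):\xi\text{ good}\}\;\big|\;x\,\big]\le2(\eta+\beta),\qquad
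\sum_y\|F^x_y-e^{-i\theta_y}F_y^{x'}\|^2\le8(\eta+\beta).
\ee

\emph{The yield.} Equations (\ref{count}) and (\ref{close}), with the bound $2^{O(\ell^2)}$ on the number of all transcripts, give $H(y|x)\le(m-r)\log R+O(\log\ell)$. Given $x$ the state is pure, and each measurement lowers its average entanglement by at most the entropy of the outcome. By concavity,
\be\label{SA}
S(A|y)\ge S(A|y,x)\ge k\log d-(m-r)\log R-O(\log\ell).
\ee
At most $\lambda^C$ points $x'$ of the separated set lie within $C\delta_L$ of $\hat x_L$. By Eq.~(\ref{close}), the state conditioned on $y$ has average weight $1-O(\ell^{-2})$ in the span of the corresponding vectors $|F_y^{x'}\rangle$. Lemma 2(ii) gives
\be\label{SAB}
S(AB|y)=O(\log\ell).
\ee
Both parties know $y$, so the hashing inequality \cite{DW} gives $E_D\ge S(A|y)-S(AB|y)$. This proves (b). $\square$

\medskip
{\bf Proof of (c)}: We apply Lemma 3 to a window of radius $\delta=R^{-1/3}/\ell$ at $x_0$, using an instrument that is squeezed along the kernel of the commutator form. Write $X_v=X_v(x_0)$, and take $K_\xi$ with $s=R^{2/3}$.

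For each $\xi$, choose measurably an orthonormal basis $v_1,\dots,v_m$ of $\mathbb R^m$ whose last $m-2r$ vectors lie in the kernel of $\omega=\omega_{\xi_1+\xi_2}$. In these coordinates apply Lemma 1 to $V_p=e^{iX_p}$. Take for $g$ a product of one-dimensional bumps, of radius $R^{-1/2}$ for $j\le2r$ and $R^{-1/3}$ for $j>2r$. Call the resulting operators $F_z$, and put $G=K_\xi F_z$. Then $\iint GG^\dagger\,dz\,d\xi=I$, so the $G^\dagger$ are the Kraus operators of an instrument for Alice. The outcome density $\|G\|^2$ does not depend on $x$.

We claim that
\be\label{sq}
\E\sum_l\|(J(e_l)-\xi_l)\hat G\|^2\le CR^{4/3},\qquad
\E\|(J(X_{v_j})-z_j)\hat G\|^2\le\begin{cases}CR,&j\le2r,\\ CR^{2/3},&j>2r.\end{cases}
\ee
The first bound is Eq.~(\ref{K}), after integrating over $z$. For the second, write
\[
(J(X_{v_j})-z_j)G=[J(X_{v_j}),K_\xi]F_z+K_\xi(J(X_{v_j})-z_j)F_z .
\]
The commutator contributes $O(R^{2/3})$ by Eq.~(\ref{comm}). To the other term apply Eq.~(\ref{var}) with $Q=K_\xi$. The derivative of $g$ contributes $O(R)$ for $j\le2r$ and $O(R^{2/3})$ for $j>2r$. Moreover $Z_j(p)-Z_j(0)=\frac i2[X_p,X_{v_j}]+O(|p|^2)$ with $|p|\le CR^{-1/3}$. Equation~(\ref{K}) then gives
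\[
\|\hat K_\xi\,J(Z_j(p)-Z_j(0))\|\le\tfrac12|\omega(p,v_j)|+C|\xi|R^{-2/3}+C\epsilon(\xi)R^{-1/3}.
\]
The last two terms have mean square $O(R^{2/3})$. The first vanishes for $j>2r$. For $j\le2r$ it involves only the first $2r$ coordinates of $p$, so it has mean square $O(R)$. This proves Eq.~(\ref{sq}).

For $x$ in the window, define $x'$ by rounding the first $2r$ coordinates of $x-x_0$ toward zero to multiples of $R^{-1/2}/\ell$ and setting the others to zero. For each $\xi$ there are at most $CR^{r/3}$ such points. Write $x-x'=\sum_jc_jv_j$ and $U_xU_{x'}^\dagger=e^{iH}$. Then $H=\sum_jc_jX_{v_j}+H'$ with $|H'|\le C\delta^2$. With $\theta=\sum_jc_jz_j+\langle\xi,H'\rangle$,
\[
\|\hat G^\dagger\pi(U_x)-e^{i\theta}\hat G^\dagger\pi(U_{x'})\|\le\|(J(H)-\theta)\hat G\| .
\]
By Eq.~(\ref{sq}), the right side has mean square at most $C(\ell^{-2}+\delta^2R^{2/3}+\delta^4R^{4/3})=O(\ell^{-2})$. By Lemma 2(ii), the state after the measurement has average entropy at most $\frac r3\log R+O(1)$. By Lemma 2(i), the state before it has entropy at least $\frac{2m}3\log R-O(\log\ell)$. Lemma 3 gives
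\[
E_R\le k\log d-\tfrac{2m-r}3\log R+O(\log\ell)
\]
for every window, and convexity proves (c). $\square$

\medskip
The examples below are collected in Table~\ref{tab}.

\medskip
{\bf Ex1} $d=2$, $m=2$. Two linearly independent traceless Hermitian $2\times2$ matrices never commute, so $r=1$ on every surface. One such surface is $U_x=e^{i(x_1\sigma_x+x_2\sigma_y)}$ with $|x|\le1$. For every surface and every Lipschitz prior, $E_C$ and $E_D$ equal $k-\frac12\log k+O(\log\log k)$. Hashing yields only $k-\log k+O(1)$.

\medskip
{\bf Ex2} $d=2$, $m=1$. Take $U_t=e^{it\sigma_z}e^{it\sigma_x}$ with $0\le t\le1$. The derivative of $X(t)=\sigma_z+e^{it\sigma_z}\sigma_xe^{-it\sigma_z}$ is nonzero and orthogonal to $X(t)$, so the family is curved. It has $E_C-E_D\ge\frac1{12}\log k-O(\log\log k)$, although every surface containing it is nearly reversible.

\medskip
{\bf Ex3} $d=3$, $m=1$. The family $U_t=\operatorname{diag}(e^{it},e^{it^2},e^{-i(t+t^2)})$, $0\le t\le1$, is curved and commuting. Its mixture is maximally correlated, so $\Delta_D=S(\rho^{(k)})=\frac12\log k+O(1)$ \cite{Rains}. Part (a) gives $\Delta_C=\frac14\log k+O(1)$. Thus the coefficient in (b) and the upper bound in Eq.~(\ref{gap}) are attained.

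\medskip
{\bf Ex4} $d=2$, $m=3$. Haar measure on $PU(2)$ has $r=1$ and is not curved. In this known reversible case the total spin $j$ is the tag. Both losses equal $H(j)+\E\log(2j+1)=\log k+O(1)$, which again attains (b). So curvature cannot simply be dropped from Eq.~(\ref{gap}).

\medskip
{\bf Ex5} Generic families with $3m\le d^2$. Let $U_x=\exp[iY_x+\frac i2Y'(x,x)]$, where $Y$ is linear, $Y'$ is symmetric bilinear, and both take traceless Hermitian values. If $\xi$ has distinct eigenvalues, the form $\tr(\xi\,i[\cdot,\cdot])$ has rank $d^2-d\ge m$. Hence some $Y$, and therefore almost every $Y$, is injective and gives $r=\lfloor m/2\rfloor$ at the origin. There we also have
\[
\partial_uX_v=Y'(u,v)+\tfrac i2[Y_u,Y_v].
\]
For fixed unit vectors $u,v$, requiring this to lie in $T_0$ imposes $d^2-1-m$ independent affine conditions on $Y'$. The pairs $(u,v)$ form a manifold of dimension $2m-2<d^2-1-m$. So almost every $Y'$ satisfies the curvature condition at the origin. Both properties persist on a small ball. On that ball, $E_C-E_D$ is $O(\log\log k)$ for even $m$ and of order $\log k$ for odd $m$.

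\begin{table}[htbp]
\begin{tabular}{|l|c|c|c|c|}\hline
family&$m$&$r$&$\Delta_C/\log k$&$\Delta_D/\log k$\\ \hline\hline
Ex1&2&1&$1/2$&$1/2$\\ \hline
Ex2&1&0&$1/4$&$[1/3,\ 1/2]$\\ \hline
Ex3&1&0&$1/4$&$1/2$\\ \hline
Ex4&3&1&$1$&$1$\\ \hline
Ex5&even&$m/2$&$m/4$&$m/4$\\ \hline
Ex5&odd&$(m-1)/2$&$m/4$&$[m/4+1/12,\ m/4+1/4]$\\ \hline
\end{tabular}
\caption{Losses as $k\to\infty$. An interval contains all limit points.}\label{tab}
\end{table}

\medskip
When $2r=m$, Eqs.~(\ref{SA}) and (\ref{SAB}) are an approximate form of the quasi-purity found in Ref.~\cite{YC}. LOCC on a single copy of $\rho^{(k)}$ produces known states of average entropy $O(\log\log k)$ that keep all but $O(\log\log k)$ ebits of the cost. In that case the distillation rate also meets the mutual-information bound to the same accuracy.

We have shown that near reversibility of mixtures of many copies of MES needs no group: a nondegenerate commutator form suffices, and for curved families it is necessary. Unlike Eq.~(\ref{yc}), these results are asymptotic in $k$ and leave the additive constants undetermined. We do not know whether the term $O(\log\log k)$ can be replaced by a constant. For degenerate families in general, the exact coefficient of $\Delta_D$ between the bounds (b) and (c) remains open.

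\end{document}
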